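# A short proof that division fields do not determine the isogeny class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lombardo proved that in every dimension $g\ge 4$ there are infinitely many pairs of geometrically simple, geometrically non-isogenous abelian varieties over number fields with the same $d$-division fields for all $d$. We give a short proof that treats all $g\ge4$ at once and uses no class field theory. It rests on the identity $(1-x)(1+x+\dots+x^{g-1})=1-x^g$.

## 1. Introduction

Two abelian varieties $A_1,A_2$ over a number field $K$ are *strongly iso-Kummerian* if $K(A_1[d])=K(A_2[d])$ for every $d\geq 1$. In response to a question of Kowalski [K1], Lombardo proved the following.

**Theorem 1** ([L, Theorem 1.1]). *Let $g\ge 4$. There are infinitely many geometrically non-isomorphic pairs $A_1/K$, $A_2/K$ of strongly iso-Kummerian abelian varieties of dimension $g$ over number fields $K$, with $A_1,A_2$ geometrically simple and not isogenous over $\overline K$.*

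### Previous work

Lombardo also showed that the bound $g\ge4$ is sharp. His proof of Theorem 1 [L, §5.1] is the only one I know. It takes two CM types on one CM field and describes the Galois representations by the idelic main theorem of complex multiplication. It extends the base field to obtain good reduction everywhere, passes to a Hilbert class field, and compares the two kernels on unit idèles. The general construction excludes $g=4$ and $g=6$. Those dimensions are handled separately, using CM types found by computer search and multiplicative identities found by linear algebra.

Over a finite field, Kowalski showed that two abelian varieties have the same $d$-division fields, for all $d$ prime to some integer, exactly when their Frobenius eigenvalues generate the same multiplicative group. Serre gave a non-isogenous example in that setting. See [K1, Theorem 3.4] and [K2, §1]. Achter, Duan and Wang [ADW] use Mumford–Tate groups to study a related question, the finiteness of the torsion of one abelian variety over the torsion field of another.

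### What is new

Let $E\subset\mathbb C$ be an imaginary cyclic extension of $\mathbb Q$ of degree $2g$, with ring of integers $\mathcal O$ and Galois group $G$. Complex conjugation $c$ is the unique element of order $2$ in $G$. A *CM type* is a subset $\Phi\subset G$ with $G=\Phi\sqcup c\Phi$. It defines a $g$-dimensional complex torus with an action of $\mathcal O$,
$$A_\Phi=\mathbb C^\Phi/\{(\varphi(x))_{\varphi\in\Phi}:x\in\mathcal O\}.$$
This torus is an abelian variety (Fact A below). Every generator $\sigma$ of $G$ satisfies $\sigma^g=c$, so it gives a CM type
$$\Phi_\sigma=\{1,\sigma,\dots,\sigma^{g-1}\}.$$
Write $A_\sigma=A_{\Phi_\sigma}$. Our examples come from changing the generator.

**Theorem 2.** *Let $\sigma,\tau$ be generators of $G$.*

*(a) $A_\sigma$ is simple, with endomorphism algebra $E$. It is not isogenous to $A_\tau$ unless $\tau=\sigma^{\pm1}$.*

*(b) Let $K$, with $E\subset K\subset\mathbb C$, be any number field over which $A_\sigma$, $A_\tau$, their $\mathcal O$-actions and their $3$-torsion points are defined. Then $K(A_\sigma[d])=K(A_\tau[d])$ for all $d\ge1$.*

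Theorem 1 follows because a cyclic group of order $2g\geq 8$ has more than two generators. The proof has no exceptional dimensions and no machine computation. It uses no idèles, no class field theory and no theorem on potential good reduction. No result of [L] is used.

Three ideas are borrowed. Comparing two CM types on one field is Lombardo's strategy, and our fields are the ones he uses for $g=4,6$. Comparing division fields through multiplicative relations between Frobenius elements comes from [K1]. Removing a root of unity by a congruence modulo $3$ is the familiar argument of Minkowski and Serre.

## 2. Classical facts

We use four textbook facts. Short proofs of B, C and D are recalled in the appendix.

The group ring $\mathbb Z[G]$ acts on $E^\times$ and on fractional ideals by $x^{\sum n_\gamma\gamma}=\prod\gamma(x)^{n_\gamma}$. For a CM type $\Phi$ put
$$\theta_\Phi=\sum_{\varphi\in\Phi}\varphi^{-1}\in\mathbb Z[G].$$
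A prime of a number field has *degree one* if its residue field is a prime field $\mathbb F_p$. "Almost all" means all but finitely many, and "splits" means splits completely.

**Fact A** (algebraicity; [ST, §§6, 12], [M, §§1.2, 1.4]). *The torus $A_\Phi$ has a model over some number field $K$ with $E\subset K\subset\mathbb C$.* Here a *model* is an abelian variety $A/K$ with an action of $\mathcal O$ defined over $K$ and an $\mathcal O$-equivariant isomorphism $A(\mathbb C)\cong A_\Phi$.

**Fact B** (homomorphisms; [ST, §§6, 8]). *If $\gamma\Phi\neq\Phi$ for all $\gamma\ne1$ in $G$, then $\operatorname{End}(A_\Phi)\otimes\mathbb Q=E$, so $A_\Phi$ is simple. If a CM type $\Psi$ is not a translate $\gamma\Phi$, then $\operatorname{Hom}(A_\Phi,A_\Psi)=0$.*

**Fact C** (Frobenius; Shimura–Taniyama and Weil, see [ST, §13]). *Let $A/K$ be a model of $A_\Phi$. For almost all primes $v$ of $K$ of degree one, with residue field $\mathbb F_p$ and $\mathfrak p=v\cap\mathcal O$, there is $\pi_A\in\mathcal O$ such that:*

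1. *$\pi_A\mathcal O=\mathfrak p^{\theta_\Phi}$;*
2. *every conjugate of $\pi_A$ has absolute value $\sqrt p$;*
3. *for $d$ prime to $p$, the prime $v$ splits in $K(A[d])$ if and only if $\pi_A\equiv1\pmod{d\mathcal O}$.*

**Fact D** (Bauer; [N, VII, §13]). *Let $L,M\subset\overline K$ be finite Galois extensions of a number field $K$. If almost all degree-one primes of $K$ that split in $L$ also split in $M$, then $M\subset L$.*

## 3. The proof

### Proof of Theorem 2(a)

Shifting a half-circle by $t$ steps removes $|t|$ of its points:
$$|\Phi_\sigma\setminus\sigma^t\Phi_\sigma|=|t|\qquad(-g\le t\le g).$$
Hence no $\gamma\ne1$ stabilises $\Phi_\sigma$. The formula also shows that, for any translate $S$ of $\Phi_\sigma$, the only $\gamma\in G$ with $|S\setminus\gamma S|=1$ are $\sigma^{\pm1}$. Since $|\Phi_\tau\setminus\tau\Phi_\tau|=1$, the type $\Phi_\tau$ is not a translate of $\Phi_\sigma$ unless $\tau=\sigma^{\pm1}$. Now apply Fact B. ∎

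### Proof of Theorem 2(b)

By the symmetry between $\sigma$ and $\tau$, it suffices to prove the following.

**Proposition 3.** *Let $\Phi=\Phi_\sigma$ and let $\Psi$ be any CM type of $E$. Let $A,B$ be models over $K$ of $A_\Phi,A_\Psi$ whose $3$-torsion points are $K$-rational. Then $K(B[d])\subset K(A[d])$ for all $d\ge1$.*

*Proof.* **Step 1: $\theta_\Phi$ divides $\theta_\Psi$.** Summing the geometric series gives $(\sigma^{-1}-1)\theta_\Phi=c-1$. The type $\Psi$ is obtained from $\Phi$ by replacing each $\varphi\in\Phi\setminus\Psi$ with $c\varphi$, so $\theta_\Psi=\theta_\Phi+(c-1)\sum_{\varphi\in\Phi\setminus\Psi}\varphi^{-1}$. Therefore
$$\theta_\Psi=u\,\theta_\Phi,\qquad\text{where}\quad u=1+(\sigma^{-1}-1)\sum_{\varphi\in\Phi\setminus\Psi}\varphi^{-1}\in\mathbb Z[G].$$
The coefficients of $u$ sum to $1$.

**Step 2: $\pi_B=\pi_A^{\,u}$.** For $d\geq1$, let $U_d\subset E^\times$ be the group of quotients $x/y$ with $x,y\in\mathcal O\setminus\{0\}$ and $x\equiv y\equiv1\pmod d$. It is stable under $\mathbb Z[G]$. A nonzero element of $\mathcal O$ lies in $U_d$ exactly when it is $\equiv1\pmod d$.

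Let $v\nmid3$ be a degree-one prime at which Fact C holds for both $A$ and $B$, and put $\varepsilon=\pi_B/\pi_A^{\,u}$.

- By C(1) and Step 1, $\varepsilon$ is a unit of $\mathcal O$.
- By C(2), all conjugates of $\varepsilon$ have absolute value $1$, because the coefficients of $u$ sum to $1$.
- By C(3) and $K(A[3])=K(B[3])=K$, both $\pi_A$ and $\pi_B$ lie in $U_3$. Hence so does $\varepsilon$.

Thus $(\varepsilon-1)/3$ is an algebraic integer whose conjugates all have absolute value at most $2/3$. Its norm is an integer of absolute value less than $1$, hence zero. So $\varepsilon=1$.

**Step 3: conclusion.** Fix $d$, and let $v\nmid d$ be as in Step 2. If $v$ splits in $K(A[d])$, then $\pi_A\in U_d$ by C(3). Hence $\pi_B=\pi_A^{\,u}\in U_d$, and $v$ splits in $K(B[d])$. Fact D gives $K(B[d])\subset K(A[d])$. ∎

### Proof of Theorem 1

By Dirichlet's theorem there are infinitely many primes $q\equiv 2g+1\pmod{4g}$. For such a $q$, let $E$ be the subfield of degree $2g$ of $\mathbb Q(\zeta_q)$. It is cyclic over $\mathbb Q$. It is imaginary because $[\mathbb Q(\zeta_q):E]=(q-1)/2g$ is odd.

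Let $a$ be whichever of $g-1$ and $g-2$ is odd. Then $a$ is prime to $2g$, and $1<a<g$ because $g\ge4$. So if $\sigma$ generates $G$, then $\tau=\sigma^a$ is a generator different from $\sigma^{\pm1}$.

By Fact A, choose models $A_1,A_2$ of $A_\sigma,A_\tau$ over a common number field, and adjoin their $3$-torsion points to obtain $K$. By Theorem 2, these $g$-dimensional varieties are geometrically simple, geometrically non-isogenous, and strongly iso-Kummerian over $K$. Their geometric endomorphism algebra is $E$, whose only ramified prime is $q$. Hence different primes $q$ give geometrically non-isomorphic pairs. ∎

## 4. Two remarks

**Larger families.** Take one generator from each pair $\{\sigma,\sigma^{-1}\}$. For $g\geq4$, Theorem 2 then gives $\tfrac12|(\mathbb Z/2g\mathbb Z)^\times|$ geometrically simple, pairwise geometrically non-isogenous varieties of dimension $g$ over one number field, all with the same division fields. This number tends to infinity with $g$.

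**Lombardo's exceptional examples.** The types found by computer in [L, §5.1.1] are translates of ours. Written as sets of exponents of $\sigma$, they are as follows.

| $g$ | first type | second type |
|---|---|---|
| $4$ | $\{2,3,4,5\}$, that is, $\sigma^2\Phi_\sigma$ | $\{7,2,5,0\}$, that is, $\sigma^7\Phi_{\sigma^3}$ |
| $6$ | $\{9,10,11,0,1,2\}$, that is, $\sigma^9\Phi_\sigma$ | $\{9,2,7,0,5,10\}$, that is, $\sigma^9\Phi_{\sigma^5}$ |

So his two exceptional cases belong to one family that covers every $g\ge4$.

## Appendix: proofs of Facts B, C and D

These arguments are classical. They are included to show how little of the theory is needed.

**Fact B.** The space $\operatorname{Hom}(A_\Phi,A_\Psi)\otimes\mathbb Q$ consists of the $\mathbb Q$-linear maps $f:E\to E$ that extend to $\mathbb C$-linear maps $\mathbb C^\Phi\to\mathbb C^\Psi$. Equivalently, $\psi\circ f$ must lie in the $\mathbb C$-span of $\Phi$ for each $\psi\in\Psi$.

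By linear independence of characters and a dimension count, $f=\sum_{\gamma\in G}a_\gamma\gamma$ with unique $a_\gamma\in E$. Then $\psi\circ f=\sum_\gamma\psi(a_\gamma)\,\psi\gamma$. By independence again, the condition says that $a_\gamma=0$ unless $\gamma\Psi=\Phi$. Both assertions follow. ∎

**Fact C.** Discard the primes of bad reduction and those for which $p$ ramifies in $E$. Let $\tilde A/\mathbb F_p$ be the reduction of $A$ at $v$. Its Frobenius endomorphism commutes with $\mathcal O$. Since $\mathcal O$ is its own commutant in $\operatorname{End}(\tilde A)$ [M, Corollary 1.6], this endomorphism is an element $\pi\in\mathcal O$.

For $p\nmid d$, the prime $v$ is unramified in $K(A[d])$. Reduction identifies $A[d]\cong\mathcal O/d\mathcal O$ with $\tilde A[d]$, and a Frobenius element at $v$ acts as $\pi$. This gives (3).

For $\ell\neq p$, the eigenvalues of $\pi$ on $T_\ell\tilde A\cong\mathcal O\otimes\mathbb Z_\ell$ are the conjugates of $\pi$. So (2) is Weil's theorem that the Frobenius eigenvalues of an abelian variety over $\mathbb F_p$ have absolute value $\sqrt p$ [Mu, §21].

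For (1), consider the tangent space at $0$ of the abelian scheme extending $A$ at $v$. On it, $\pi$ has characteristic polynomial $\prod_{\varphi\in\Phi}(X-\varphi(\pi))$. This reduces to $X^g$ modulo $v$, because Frobenius has zero differential. Hence $\pi\in\varphi^{-1}(\mathfrak p)$ for all $\varphi\in\Phi$. Since $\mathfrak p$ is unramified of degree one and $E/\mathbb Q$ is Galois, $p$ splits in $E$. These $g$ primes are therefore distinct, and their product $\mathfrak p^{\theta_\Phi}$ divides $\pi\mathcal O$. By (2), both ideals have norm $p^g$, so they are equal. ∎

**Fact D.** The primes of $K$ that split in a Galois extension of degree $n$ have Dirichlet density $1/n$, and the degree-one primes have density $1$. These statements need only the simple pole of the Dedekind zeta function at $s=1$. A prime that splits in $L$ and in $M$ splits in $LM$. So the hypothesis gives $1/[L:K]\le1/[LM:K]$, whence $LM=L$. ∎

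## References

[ADW] J. D. Achter, L. Duan, X. Wang, *On the essential torsion finiteness of abelian varieties over torsion fields*, arXiv:2305.19134.

[K1] E. Kowalski, *Some local-global applications of Kummer theory*, Manuscripta Math. 111 (2003), 105–139.

[K2] E. Kowalski, *Weil numbers generated by other Weil numbers and torsion fields of abelian varieties*, J. London Math. Soc. (2) 74 (2006); arXiv:math/0504042.

[L] D. Lombardo, *Non-isogenous abelian varieties sharing the same division fields*, arXiv:2108.04270. Section numbers and comparisons refer to the arXiv text.

[M] J. S. Milne, *The fundamental theorem of complex multiplication*, arXiv:0705.3446. Only the preliminaries in §1 are used.

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[N] J. Neukirch, *Algebraic Number Theory*, Springer, 1999.

[ST] G. Shimura, Y. Taniyama, *Complex Multiplication of Abelian Varieties and its Applications to Number Theory*, Mathematical Society of Japan, 1961.
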